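\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\gp#1{\langle #1 \rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[The Tits alternative over an arbitrary field]
{Deciding the Tits alternative in polynomially many operations over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

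\begin{abstract}
We give deterministic algorithms that use polynomially many field
operations to test whether a finitely generated linear group, in any
characteristic, is virtually solvable, nilpotent, abelian, or
central. These problems are in polynomial time over each fixed
finitely generated field, and are equivalent to polynomial identity
testing when entries are given by circuits. We also show that
virtual solvability can be decided by evaluating one random word,
chosen independently of the group, with polynomially many group
operations.
\end{abstract}

\maketitle

\section{Introduction}

Tits \cite{Tits} proved that a finitely generated linear group with
no non-abelian free subgroup is solvable-by-finite. We are concerned
with the cost of finding out which side of this alternative holds
for a group $G$ given by $r$ matrices of degree $n$ over a field
$\F$.

Beals \cite{Beals} solved the problem in polynomial time over number
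fields. Detinko, Flannery and O'Brien \cite{DFO} gave a practical
algorithm over general fields, apart from those of positive
characteristic at most $n$. They also test virtual nilpotency and
virtual commutativity over Dedekind domains of characteristic zero,
and whether a group in characteristic zero is central-by-finite.
Their method requires a presentation of a congruence image of $G$,
and comes with no complexity bound. One may instead compute the
Zariski closure of $G$ \cite{DJK}, but the bound for this over $\Q$
in \cite{Nosan} is an iterated exponential.

This paper removes the restrictions of \cite{DFO} on the
characteristic and the ring, and obtains polynomial bounds for all
four problems. Over every field of characteristic zero, we decide
virtual solvability deterministically with a number of operations
that is polynomial in $n$ and $r$ alone
(Theorem~\ref{thm:solvable}). Nothing about the field need be known.
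In characteristic $p$, and for the other three properties
(Theorem~\ref{thm:others}), we need a bound $k$ on the degree of the
field of constants; the cost is then also polynomial in $k$ and
$\log p$. In none of these cases can $k$ be dispensed with
(Proposition~\ref{prop:needk}).

It follows that all four problems are polynomial-time equivalent to
polynomial identity testing when entries are given by circuits in
any number of variables. Over each fixed finitely generated field,
with entries written out, they are in deterministic polynomial time
(Theorem~\ref{thm:complexity}).

If random choices are allowed, then the Tits alternative can be
decided without access to matrix entries. We construct a random word
$u$ in $r$ letters, as a straight-line program of polynomial length,
whose value on the generators of $G$ is always $1$ if $G$ is
solvable-by-finite, and is otherwise $1$ with exponentially small
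probability (Theorem~\ref{thm:word}). In characteristic zero, virtual
solvability is consequently equivalent to a fixed list of
polynomially many such relations (Corollary~\ref{cor:relators}).

Like Beals, we use the conjugation action of $G$ on its enveloping
algebra. In characteristic zero we rely on the finiteness test of
\cite{BBR}; when $k$ is not given we also use a consequence of the
classification of finite simple groups. Our algorithms do not
construct a free subgroup, and we have not implemented them.

Section~\ref{sec:fin} shows how to compute the largest submodule on
which $G$ acts as a finite group. This is applied to virtual
solvability in Section~\ref{sec:solv}, and to the other properties
in Section~\ref{sec:nilp}. Random words are the subject of
Section~\ref{sec:words}. We end with bit complexity and the role of
$k$.

\section{Computing the finite part of a module}\label{sec:fin}

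Throughout, $G=\gp{S}\leq\GL(n,\F)$ and $S=\{g_1,\ldots,g_r\}$. The
Zariski connected component of $G$ is $G^\circ$. We may suppose that
$\F$ is generated by the entries of the $g_i$. Its \emph{field of
constants} $\kappa$, the algebraic closure in $\F$ of the prime
field $\PP$, then has finite degree over $\PP$. The letter $k$
denotes an upper bound on this degree.

A \emph{step} is an arithmetic operation or zero test in $\F$, or a
bit operation. The only elements of $\F$ built into an algorithm are
$0$ and $1$. `Polynomial' means polynomial in $r$ and the degrees of
the input matrices, and also in $k$, $\log p$, and the parameter $K$
below, whenever these occur in the input.

Modules are finite-dimensional left $\F G$-modules, given by matrices
for the $g_i$. The \emph{finite part} $\Fin(W)$ of a module $W$ is
the largest submodule on which $G$ induces a finite group. It is the
fixed space of the connected component of the image of $G$, so its
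formation commutes with extension of scalars. If $W$ is a
subquotient of $\Mat(n,\F)$ under conjugation, then $\Fin(W)$ is the
fixed space of $G^\circ$.

\subsection{Positive characteristic}

Let $\mathrm{char}\,\F=p>0$. Finiteness tests over function fields
of characteristic $p$ appear in \cite{DFOfin,Ivanyos}; here we must
work without a description of the field. For a power $q$ of $p$, let
$W^{(q)}$ be the module obtained from $W$ by raising all matrix
entries to the power $q$. Call $W$ \emph{$q$-stable} if
$\Ann(W^{(q)})\subseteq\Ann(W)$, where annihilators are taken in
$\F G$.

\begin{lemma}\label{lem:stable}
\begin{itemize}
\item[{\rm (i)}] $G$ induces a finite group on each $q$-stable module.
\item[{\rm (ii)}] An irreducible module $U$ on which $G$ induces a
finite group is $|\kappa|$-stable.
\item[{\rm (iii)}] If $U$ is a submodule of $\Fin(W)$ then
$\Fin(W/U)=\Fin(W)/U$.
\end{itemize}
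\end{lemma}
\begin{proof}
(i) Choose $b_1,\ldots,b_d\in G$ whose images form a basis of the
enveloping algebra on the $q$-stable module $W$. If
$g-\sum c_ib_i$ annihilates $W$, then $g-\sum c_i^qb_i$ annihilates
$W^{(q)}$, hence $W$. So $c_i^q=c_i$, and the image of $G$ has order
at most $q^d$.

(ii) The $\kappa$-span $B$ of the image of $G$ is a finite ring.
Every non-zero ideal $I$ of $B$ satisfies $IU=U$, so $B$ is prime,
and therefore simple. As $\kappa$ is algebraically closed in $\F$,
the ring $\F\otimes_\kappa Z(B)$ is a field. Thus
$\F\otimes_\kappa B$ is simple, and embeds in $\End(U)$. Hence
$\Ann(U)$ is spanned by elements of $\kappa G$, and lies in
$\Ann(U^{(q)})$ for $q=|\kappa|$. The two ideals have the same finite
codimension, so are equal.

(iii) If $G$ induces finite groups on $U$ and $W'/U$, then a subgroup
of finite index induces a finitely generated elementary abelian
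$p$-group on $W'$.
\end{proof}

\begin{proposition}\label{prop:finp}
Given $p$ and $k$, we can compute $\Fin(W)$ in polynomially many
steps.
\end{proposition}
\begin{proof}
Let $W_1$ be the submodule of $W$ annihilated by $\Ann(W^{(q)})$. To
find it, spin up the enveloping algebra on $W\oplus W^{(q)}$, and
take the common nullspace in $W$ of the elements that vanish on
$W^{(q)}$. We have $W_1=W$ exactly when $W$ is $q$-stable. Each
$q$-stable submodule $U$ lies in $W_1$, because
$\Ann(W^{(q)})\subseteq\Ann(U^{(q)})\subseteq\Ann(U)$. So at most
$\dim W$ repetitions yield the largest $q$-stable submodule of $W$.

Do this for $q=p,p^2,\ldots,p^k$, computing powers by repeated
squaring. If every result is zero then $\Fin(W)=0$, by
Lemma~\ref{lem:stable} (ii). Otherwise factor out a non-zero result
and begin again, as permitted by (i) and (iii).
\end{proof}

\subsection{Characteristic zero}

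Let $\mathrm{char}\,\F=0$. A matrix group is \emph{$K$-bounded} if it
is finite and its $\Q$-span has dimension at most $K$. A module is
$K$-bounded if the group induced on it is. Each eigenvalue of an
element of a $K$-bounded group is a root of unity whose order $j$
satisfies $\varphi(j)\leq K$, whence $j\leq 2K^2$.

\begin{lemma}\label{lem:galois}
Suppose that $G$ induces a finite group on an $\Fb G$-module of
dimension $m$, whose character takes values in a number field of
degree at most $d$. Then each irreducible constituent is
$dm^2$-bounded.
\end{lemma}
\begin{proof}
The absolute Galois group of the number field permutes the
constituents $\chi$, so $|\Q(\chi):\Q|\leq dm/\chi(1)$. The $\Q$-span
corresponding to $\chi$ has dimension $\chi(1)^2|\Q(\chi):\Q|$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Over any field $\E$ of characteristic zero, we can decide in
polynomially many steps whether $H=\gp{T}\leq\GL(m,\E)$ is
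$K$-bounded.
\end{lemma}
\begin{proof}
Let $\Phi_j$ be the $j$th cyclotomic polynomial and $\mu$ the
M\"obius function. For $h\in H$, rank computations give the numerator
and denominator of
\[
\tau(h)=\sum_{j\leq 2K^2}\frac{\mu(j)}{\varphi(j)}\dim\ker\Phi_j(h)
\]
in binary. Suppose that $H$ is $K$-bounded. Then $\tau(h)$ is the
mean of the Galois conjugates of $\tr(h)$. Let $\rho$ run over
unitary representations affording the Galois conjugates of the
character of $H$. For $c_i\in\Q$, the number
$\sum_{i,j}c_ic_j\tau(h_ih_j^{-1})$ is the mean of the squared
Hilbert--Schmidt norms of $\sum c_i\rho(h_i)$. These matrices vanish
exactly when $\sum c_ih_i=0$. Thus $(g,h)\mapsto\tau(gh^{-1})$
extends to a positive definite form on the $\Q$-span of $H$.

Now let $H$ be arbitrary. Start with the list $\mathcal B=(1_m)$, and
consider in turn each $bt$ with $b\in\mathcal B$, $t\in T$. Append
$bt$ to $\mathcal B$ if the enlarged list has positive definite Gram
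matrix for $\tau$. Otherwise use the Gram matrix to find the
rational coefficients of the orthogonal projection of $bt$ onto the
span of $\mathcal B$, and check in $\Mat(m,\E)$ that this combination
equals $bt$. Reject if a check fails or $|\mathcal B|>K$; neither
happens for $K$-bounded $H$.

If we do not reject, then $\mathcal B$ spans $\gp{H}_\Q$, and we have
rational matrices $R_t$ of polynomial bit size that describe right
multiplication by $t\in T$. Accept if and only if the $R_t$ are
invertible and generate a finite group. Finiteness of rational
matrix groups is decidable in deterministic polynomial time
\cite{BBR}. If $H$ is $K$-bounded then $t\mapsto R_t$ defines a
representation of $H$, and we accept. Conversely, the value of a
positive word in $T$ is determined by that word in the $R_t$, so
acceptance implies that $H$ is finite.
\end{proof}

\begin{proposition}\label{prop:fin0}
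The sum of the $K$-bounded irreducible submodules of $W\otimes\Fb$
has the form $\Fin_K(W)\otimes\Fb$, where $\Fin_K(W)\subseteq W$ is
computable in polynomially many steps. If $K\geq k(\dim W)^2$ then
$\Fin_K(W)=\Fin(W)$.
\end{proposition}
\begin{proof}
The radical of the enveloping algebra on $W$ is the kernel of its
trace form. Replacing $W$ by the nullspace of the radical, we may
assume that this algebra is semisimple. Let $z_1,\ldots,z_s$ be a
basis of its center. Two distinct homomorphisms from the center to
$\Fb$ agree on $z=\sum a^{i-1}z_i$ for fewer than $s$ integers $a$.
Trying $0\leq a\leq s^3$, we find $z$ whose minimal polynomial $f$
has degree $s$. The homogeneous components of $W\otimes\Fb$ are the
spaces $\ker(z-\theta)$ with $f(\theta)=0$.

We apply Lemma~\ref{lem:bounded} to these components without
factoring $f$, by dynamic evaluation \cite{D5}. That is, compute the
action on $\ker(z-x)$ and run the test over $\F[x]/(f)$ as if this
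were a field. Before each zero test or division, compute the gcd of
$f$ with the element concerned. If this splits $f$ into two proper
factors, start again with each factor. There are fewer than $2s$
runs, and a completed run is valid at every root of its modulus. If
$f_1$ is the product of the accepted moduli then
$\Fin_K(W)=\ker f_1(z)$.

The character of $\Fin(W)$ has values in $\kappa$. So the last claim
follows from Maschke's theorem and Lemma~\ref{lem:galois}.
\end{proof}

\section{Testing virtual solvability}\label{sec:solv}

\subsection{Preliminaries}

We use the following consequence of the classification, due to
Liebeck and Shalev \cite{LS} (see also \cite{GLT}): there is an
absolute constant $c$ such that, for each $d\geq2$, a finite
quasisimple group has at most $d^c$ irreducible complex characters of
degree $d$. Fix such an integer $c\geq2$. Counting Galois conjugates,
we see that these characters $\chi$ satisfy $|\Q(\chi):\Q|\leq d^c$.

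\begin{lemma}\label{lem:primitive}
Let $H\leq\GL(m,\Fb)$ be irreducible, primitive, and
solvable-by-finite. Then $H$ induces a finite group on $\Mat(m,\Fb)$
by conjugation. In characteristic zero, the character of this action
has values in a number field of degree at most $m^c$.
\end{lemma}
\begin{proof}
Normal subgroups of $H$ are homogeneous, by Clifford's theorem. The
solvable group $H^\circ$ has a common eigenvector, so is scalar. This
proves the first claim.

For the second we use induction on $m$. Let $m>1$, and replace $H$ by
the finite group $\Fb^\times H\cap\mathrm{SL}(m,\Fb)$. Choose $N$
minimal among the non-scalar normal subgroups of $H$. Abelian normal
subgroups are scalar, so $N$ is non-abelian, $Z(N)$ is scalar, and
$N/Z(N)$ is a chief factor of $H$. Let $U$ be an irreducible
$N$-submodule, with character $\chi$ of degree $d$. Then $U$ is
faithful and $d>1$. We claim that $|\Q(\chi):\Q|\leq d^c$.

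If $N/Z(N)$ is non-abelian then $N$ is perfect by minimality, so is a
central product of quasisimple groups. Thus $U$ is a tensor product
of non-trivial irreducible modules for these groups, and the claim
follows from the choice of $c$. Otherwise minimality shows that $N$
is an $\ell$-group of class $2$ for some prime $\ell$, with $N/Z(N)$
and hence $N'$ of exponent $\ell$. Then $x\mapsto x^{\ell^2}$ is a
homomorphism into the cyclic group $Z(N)$. Its kernel is non-scalar,
since $N/Z(N)$ is not cyclic, and so equals $N$. Therefore
$|\Q(\chi):\Q|\leq\ell^2\leq d^2$.

Write $\Fb^m=U\otimes U_2$, so that $N$ spans $\End(U)\otimes1$. Each
element of $H$ has the form $h_1\otimes h_2$. The group of all $h_2$
that occur is irreducible and primitive, because $H$ is, and it is
finite modulo scalars. By induction the character of $H$ on
$\End(U_2)$ has values in a field of degree at most $(m/d)^c$. The
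$H$-module $\End(U)$ is isomorphic to the simple component of the
group algebra $\Fb N$ belonging to $\chi$, so is defined over
$\Q(\chi)$. Since $\Mat(m,\Fb)=\End(U)\otimes\End(U_2)$, we are done.
\end{proof}

Let $A=\gp{G}_\F$ be the enveloping algebra of $G$. Conjugation makes
$A$ and its dual $A^*$ into $G$-modules. Put
\[
\Lambda=\begin{cases}
\Fin_K(A^*),\ \text{where } K=n^{c+4}, & \text{if } \mathrm{char}\,\F=0,\\
\Fin(A^*) & \text{if } \mathrm{char}\,\F>0,
\end{cases}
\]
and
\[
B=\{a\in A\mid \lambda(ab)=\lambda(ba)\text{ for all }
\lambda\in\Lambda,\ b\in A\}.
\]
Let $J$ be the ideal of $A$ generated by $\{xy-yx\mid x,y\in B\}$,
and let $G_\Lambda$ be the kernel of the action of $G$ on $\Lambda$.
Note that $G_\Lambda$ has finite index in $G$.

\begin{proposition}\label{prop:criterion}
We have $G_\Lambda'\subseteq 1_n+J$. Moreover, $G$ is
solvable-by-finite if and only if $J^n=0$.
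\end{proposition}
\begin{proof}
If $g\in G_\Lambda$ then
$\lambda(gb)=\lambda(g(bg)g^{-1})=\lambda(bg)$ for
$\lambda\in\Lambda$. So $G_\Lambda\subseteq B$, which gives the first
claim. In particular, if $J^n=0$ then $G_\Lambda$ is
unipotent-by-abelian.

Conversely, let $G$ be solvable-by-finite. Let $U$ be a composition
factor of $\Fb^n$, and $\rho:A\otimes\Fb\rightarrow\End(U)$ the
resulting surjection. Write $U=U_1\oplus\cdots\oplus U_s$, where $G$
permutes the summands transitively and the stabilizer of $U_1$ is
irreducible and primitive on $U_1$. The submodule
$\mathcal D=\bigoplus_i\End(U_i)$ of $\End(U)$ is induced from
$\End(U_1)$. By Lemma~\ref{lem:primitive}, $G$ induces a finite group
on $\mathcal D$. In characteristic zero, the character of
$\mathcal D$ has values in a field of degree at most $n^c$; so
$\mathcal D$ is a sum of $K$-bounded irreducible modules, by
Lemma~\ref{lem:galois}.

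The map sending $x\in\End(U)$ to the functional
$a\mapsto\tr(x\rho(a))$ is a $G$-homomorphism. Hence it sends
$\mathcal D$ into $\Lambda\otimes\Fb$. For $a\in B$, $b\in A$ and
$x\in\mathcal D$ we therefore have
\[
\tr\big((x\rho(a)-\rho(a)x)\rho(b)\big)=0.
\]
So $\rho(a)$ centralizes $\mathcal D$, and acts as a scalar on each
$U_i$. Thus $\rho(J)=0$. As this holds for every $U$, we get $J^n=0$.
\end{proof}

\subsection{The algorithm}

Proposition~\ref{prop:criterion} leads to the following procedure.

\bigskip

${\tt SolvableByFiniteTest}(S)$

\medskip

Input: a finite subset $S$ of $\GL(n,\F)$; also $p$ and $k$ if
$\mathrm{char}\,\F=p>0$.

Output: whether $\gp{S}$ is solvable-by-finite.

\medskip

\begin{enumerate}
\item Spin up a basis of $A$, and find the action of $S$ on $A^*$.
\item Compute $\Lambda$ by Proposition~\ref{prop:finp} or \ref{prop:fin0}.
\item Solve the linear equations defining $B$, and compute a basis of $J$.
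\item Return ${\tt true}$ if $J^n=0$, and ${\tt false}$ if not.
\end{enumerate}

\medskip

Steps (1), (3) and (4) are linear algebra in dimension at most $n^2$.
We have proved

\begin{theorem}\label{thm:solvable}
Over an arbitrary field, ${\tt SolvableByFiniteTest}$ decides
deterministically whether $G$ is solvable-by-finite. The number of
steps is polynomial in $n$ and $r$ in characteristic zero, and in
$n$, $r$, $k$ and $\log p$ in characteristic $p$.
\end{theorem}

\begin{remark}
If $k$ is known in characteristic zero, then we may take
$\Lambda=\Fin(A^*)$ there too, and the classification is not needed.
\end{remark}

\section{Testing virtual nilpotency and related properties}
\label{sec:nilp}

Let $G$ act on $W=\Mat(n,\F)$ by conjugation. Then $M=\Fin(W)$ is the
centralizer of $G^\circ$ in $W$. Denote the centralizer of $M$ in $W$
by $C(M)$, so that $G^\circ\subseteq C(M)$. Put $M_1=M$ and
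$M_{i+1}/M_i=\Fin(W/M_i)$. This series reaches its limit $M_\infty$
within $n^2$ terms, and $M_\infty$ is the largest
$G^\circ$-submodule on which $G^\circ$ acts unipotently.

\begin{proposition}\label{prop:others}
\begin{itemize}
\item[{\rm (i)}] $G$ is central-by-finite if and only if $S\subseteq M$.
\item[{\rm (ii)}] $G$ is abelian-by-finite if and only if
$C(M)\subseteq M$.
\item[{\rm (iii)}] $G$ is nilpotent-by-finite if and only if
$C(M)\subseteq M_\infty$.
\end{itemize}
\end{proposition}
\begin{proof}
Being central, abelian, or nilpotent passes from a subgroup to its
closure in $G$. So $G$ has such a subgroup of finite index exactly
when $G^\circ$ is one. This gives (i).

If $G^\circ$ is abelian then $G^\circ\subseteq M$, and
$C(M)\subseteq M$ on taking centralizers. Conversely,
$C(M)\subseteq M$ implies $G^\circ\subseteq M$. This gives (ii).

If $G^\circ$ is nilpotent, then its closure in $\GL(n,\Fb)$ is the
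direct product of a torus $T$ and a unipotent group. The projections
onto the weight spaces of $T$ lie in $M\otimes\Fb$. Hence $C(M)$ lies
in the centralizer of $T$ in $\Mat(n,\Fb)$, on which $G^\circ$ acts
unipotently. Conversely, suppose that $C(M)\subseteq M_\infty$. Then
$G^\circ\subseteq M_\infty$, so the action of $G^\circ$ on $M_\infty$
has central kernel and unipotent image. Thus $G^\circ$ is nilpotent.
\end{proof}

Propositions~\ref{prop:finp} and \ref{prop:fin0} compute $M$ and
$M_\infty$, and the rest is linear algebra.

\begin{theorem}\label{thm:others}
Over an arbitrary field, given $k$ and the characteristic, we can
decide deterministically whether $G$ is nilpotent-by-finite,
abelian-by-finite, or central-by-finite. The number of steps is
polynomial in $n$, $r$ and $k$, and in $\log p$ in characteristic $p$.
\end{theorem}

\section{Testing virtual solvability with one word}\label{sec:words}

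A \emph{random word of cost $s$} is the output of a randomized
algorithm that, in at most $s$ steps, writes down a straight-line
program of multiplications and inversions on $r$ letters. The
algorithm does not see $S$. We identify the word with its value at
$(g_1,\ldots,g_r)$. Our test rests on the following result.

\begin{proposition}\label{prop:escape}
Given $n$, $r$, $D$ and $\epsilon$, there is a random word $w$, of
cost polynomial in $n$, $r$, $\log D$ and $\log(1/\epsilon)$, with
the following property. For every $\F$ and $S$, and every
$Z\subseteq\Mat(n,\F)$ defined by polynomials of degree at most $D$,
\[
\Pr[\,w\in Z\text{ and }wG^\circ\not\subseteq Z\,]\leq\epsilon .
\]
\end{proposition}

This is a form of the escape lemma of Eskin, Mozes and Oh \cite{EMO}.
Becker and Breuillard \cite{BB} prove uniform anti-concentration
bounds of a related kind for random walks. We need exponentially
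large $D$, and then a walk of polynomial length does not suffice even
for $\gp{2}\leq\GL(1,\Q)$.

\subsection{Avoiding cosets}

Put $N=n^2$. Let $T$ be the list of the $g_i^{\pm1}$, padded with at
least one copy of $1$ to a length $t\leq4r$ that is a power of $2$.
Our first lemma adapts the cube method for finite groups of Babai
\cite{Babai}, Cooperman, and Dixon; the $\ell^2$ argument follows
\cite{Dixon}.

\begin{lemma}\label{lem:cube}
There is a random word $X$, of cost polynomial in $r$ and
$\log(1/\gamma)$, that lies with probability at most $\gamma$ in any
given coset of a normal subgroup of infinite index in $G$.
\end{lemma}
\begin{proof}
Given words $a_1,\ldots,a_j$, let $\nu_j$ be the law of
$a_j^{e_j}\cdots a_1^{e_1}$ for independent fair bits $e_i$. With
probability $1/2$ choose $a_{j+1}$ uniformly from $T$. Otherwise let
$a_{j+1}=xy^{-1}$, where $x$, $y$ are independent with law $\nu_j$.
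After $m$ rounds, draw $X$ from $\nu_m$.

Work in an infinite quotient $Q$ of $G$, and regard $\nu=\nu_j$ as an
element of $\ell^2(Q)$. The function $d(g)=\|g\nu-\nu\|/\|\nu\|$ is
subadditive and symmetric, and equals $\sqrt2$ outside a finite set.
We have
\[
\|\nu_{j+1}\|^2=\big(1-\tfrac14d(a_{j+1})^2\big)\|\nu\|^2,\qquad
\Pr[xy^{-1}=g]=\big(1-\tfrac12d(g)^2\big)\|\nu\|^2 .
\]
Let $\Omega=\{g\mid d(g)<1/4\}$. We claim that
$\Pr[a_{j+1}\notin\Omega]\geq1/(2t)$. This is clear unless
$T\subseteq\Omega$. In that case, following a word to an element
with $d=\sqrt2$, we meet $h$ with $1/2\leq d(h)<3/4$. Then $1/4<d<1$
on $h\Omega$. So $h\Omega$ is disjoint from $\Omega$, and is at least
half as likely as $\Omega$ to contain $xy^{-1}$. Hence
$\Pr[a_{j+1}\notin\Omega]\geq1/6\geq1/(2t)$.

Thus $\|\nu_m\|^2$ has expectation at most $(1-1/(128t))^m$. Each
element of $Q$ is the image of $X$ with probability at most the
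expectation of $\|\nu_m\|$, and $m=O(t\log(1/\gamma))$ suffices.
\end{proof}

For a proper closed subgroup $H$ of $\GL(n,\Fb)$ and $A\subseteq G$,
put
\[
H_A=\bigcap_{a\in A}aHa^{-1},\qquad \rho(A)=N-\dim H_A,
\]
with $H_\emptyset=\GL(n,\Fb)$. Then $\rho$ is increasing, and
$\rho(gA)=\rho(A)$ for $g\in G$. Since $H_AH_B\subseteq H_{A\cap B}$,
we also have $\rho(A\cup B)+\rho(A\cap B)\leq\rho(A)+\rho(B)$.

\begin{lemma}\label{lem:walk}
Let $Y$ be a product of $L=tN^2+1$ independent uniform elements of
$T$. If $\rho(A)<\rho(G)$ then $\Pr[Y\notin A]\geq1/(2N^2)$.
\end{lemma}
\begin{proof}
The function $\psi(i)=i(2N-i)/(2N^2)$ increases from $0$ to $1/2$ on
$\{0,\ldots,N\}$, in steps of at least $1/(2N^2)$. Let $\pi_j$ be the
law of a product of $j$ elements of $T$, and put
\[
f_j(B)=\pi_j(B)-\psi(\rho(B)),\qquad m_j=\max_{B\subseteq G}f_j(B).
\]
Since $f_{j+1}(B)$ is the mean of $f_j(s^{-1}B)$ over $s\in T$, the
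$m_j$ are non-increasing. They lie in $[1/2,1]$, so
$m_j-m_{j+1}\leq1/(2L)$ for some $j<L$. Let $B$ maximize $f_{j+1}$.
Then $B\neq\emptyset$, and $f_j(s^{-1}B)\geq m_j-t/(2L)$ for all
$s\in T$, including $s=1$.

Fix $s\in T$, and write $B'=s^{-1}B$, $i=\rho(B)$,
$i+b=\rho(B\cup B')$. Then $\rho(B\cap B')\leq i-b$. As
$2\psi(i)-\psi(i+b)-\psi(i-b)=b^2/N^2$, we obtain
\[
2m_j\geq f_j(B\cup B')+f_j(B\cap B')\geq 2m_j-t/L+b^2/N^2 .
\]
So $b=0$, which means that $s$ normalizes $H_B^\circ$. Therefore $G$
normalizes $H_B^\circ$, whence $H_B^\circ\leq H_G$ and
$\rho(B)=\rho(G)$. Now
$f_L(A)\leq m_{j+1}\leq1-\psi(\rho(G))$, and the lemma follows.
\end{proof}

We use two consequences of B\'ezout's inequality \cite{Heintz}. A
subset of $\Fb^N$ defined by polynomials of degree at most $\Delta$
has at most $\Delta^N$ irreducible components. An irreducible variety
of degree at most $\Delta$ is defined by such polynomials.

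\begin{lemma}\label{lem:cosets}
There is a random word $V$, of cost polynomial in $n$, $r$,
$\log\Delta$ and $\log(1/\delta)$, such that $\Pr[V\in gH]\leq\delta$
for every coset $gH$ of every subgroup $H\not\geq G^\circ$ of
$\GL(n,\Fb)$ defined by polynomials of degree at most $\Delta$.
\end{lemma}
\begin{proof}
Choose $m=O(N^2\log(2/\delta))$ with $(1-1/(4N^2))^m\leq\delta/2$.
Put $\eta=\delta/(2m)$ and $\gamma=\frac12(\eta/(\Delta t^L))^N$. Let
$X$, $Y$ be independent words as in Lemmas~\ref{lem:cube} and
\ref{lem:walk}.

For $y$ in the support of $Y$, call a left coset of $yHy^{-1}$
\emph{heavy} if it contains $X$ with probability greater than $\eta$.
There are at most $t^L/\eta$ heavy cosets in all. For $x\in G$ let
$A_x$ be the set of such $y$ for which $x\,yHy^{-1}$ is heavy.

If $\rho(A_x)=\rho(G)$, then $\rho(A)=\rho(G)$ for some
$A=\{y_1,\ldots,y_N\}\subseteq A_x$, with repetitions allowed. Then
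$xH_A$ is an intersection of $N$ heavy cosets. It is also a union of
at most $\Delta^N$ cosets of $H_G$, since $H_A^\circ\leq H_G$. So all
such $x$ lie in at most $(\Delta t^L/\eta)^N$ cosets of $G\cap H_G$.
This closed normal subgroup does not contain $G^\circ$, so has
infinite index. Hence $\Pr[\rho(A_X)=\rho(G)]\leq1/2$.

Call $(X,Y)$ \emph{light for $H$} if $Y\notin A_X$. By
Lemma~\ref{lem:walk} this has probability at least $1/(4N^2)$. Given
$Y=y$, the condition $XY\in gH$ confines $X$ to one left coset of
$yHy^{-1}$. Therefore
\begin{equation}\label{eq:light}
\Pr[\,XY\in gH\text{ and }(X,Y)\text{ is light for }H\,]\leq\eta .
\end{equation}

Take independent copies $(X_i,Y_i)$ of $(X,Y)$, and put $V_0=1$,
$V_i=X_iY_iV_{i-1}$, $V=V_m$. Say that $i$ is light if $(X_i,Y_i)$ is
light for $V_{i-1}HV_{i-1}^{-1}$, a subgroup satisfying the same
hypotheses as $H$. The probability that no $i$ is light is at most
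$\delta/2$. Once all pairs but the $i$th are fixed, $V\in gH$
confines $X_iY_i$ to a left coset of $V_{i-1}HV_{i-1}^{-1}$. By
\eqref{eq:light}, the probability that $i$ is light and $V\in gH$ is
at most $\eta$. Thus $\Pr[V\in gH]\leq\delta/2+m\eta=\delta$.
\end{proof}

\subsection{Avoiding subvarieties}

Here a variety is an irreducible closed subset of
$\Mat(n,\Fb)=\Fb^N$. Let $f$ be a random polynomial of degree at most
$D$, drawn from a finite set. Call a variety $C$
\emph{$\beta$-isolated} if
$\Pr[f|_C=0,\ f|_{C'}\neq0]\geq\beta$ for every variety
$C'\supsetneq C$.

\begin{lemma}\label{lem:isolated}
The degrees of the $\beta$-isolated varieties of dimension $i$ sum to
at most $(D/\beta)^{N-i}$.
\end{lemma}
\begin{proof}
Form a random chain of varieties starting at $C_0=\Fb^N$. Given
$C_j$, draw $f$ afresh, and stop if $f|_{C_j}=0$. Otherwise the
components of $C_j\cap\{f=0\}$ have dimension $\dim C_j-1$ and total
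degree at most $D\deg C_j$. Take each component $C'$ as $C_{j+1}$
with probability $\deg C'/(D\deg C_j)$, and stop with the remaining
probability.

If $C$ is $\beta$-isolated and $C_j\supsetneq C$, then with
probability at least $\beta$ one of the components on offer contains
$C$. By induction on $s=\dim C_j-i$, the chain continues from
$C_j\supseteq C$ to $C$ with probability at least
$(\beta/D)^s\deg C/\deg C_j$. Now take $j=0$, and note that a chain
has at most one member of dimension $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Let $f_1,\ldots,f_s$ define $Z$. Adjoin indeterminates $y_i$ to the
field and put $f=\sum y_if_i$; then $G\cap Z$ is the zero set of $f$
in $G$. Let $\beta=\epsilon/(2N)$, $\Delta=\lceil(D/\beta)^N\rceil$
and $\delta=\beta/\Delta$. Let $w_j$ be a product of $j$ independent
copies of the word $V$ of Lemma~\ref{lem:cosets}. For a variety $C$
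put
\[
P_j(C)=\Pr[\,f\text{ vanishes on }w_jC\text{ but not on }G^\circ w_jC\,],
\]
and let $a_j(i)$ be the supremum of $P_j(C)$ over $\dim C\geq i$.
Then $a_j(N)=0$, and $P_{j+1}(C)$ is the expectation of $P_j(VC)$. We
show that
\begin{equation}\label{eq:descent}
a_{j+1}(i)\leq a_j(i+1)+2\beta\qquad(0\leq i<N).
\end{equation}

Call a variety $C$ of dimension $i$ exceptional if
$P_j(C)>a_j(i+1)+\beta$. Let $C$ be exceptional and $C'\supsetneq C$.
With probability at least $\beta$, the event defining $P_j(C)$ occurs
and the event defining $P_j(C')$ does not. Then $f$ vanishes on
$w_jC$ and not on $G^\circ w_jC'$, hence not on $w_jC'$. So $C$ is
$\beta$-isolated for the random polynomial $x\mapsto f(w_jx)$. By
Lemma~\ref{lem:isolated} there are at most $\Delta$ exceptional
varieties, each of degree at most $\Delta$.

Now let $\dim C\geq i$. If $G^\circ C=C$ then $P_{j+1}(C)=0$, as
$G^\circ$ is normal in $G$. If $\dim C>i$ or $\deg C>\Delta$, then
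$VC$ is never exceptional. In the remaining case, the stabilizer of
$C$ under left multiplication satisfies the hypotheses of
Lemma~\ref{lem:cosets}, so $VC$ is exceptional with probability at
most $\Delta\delta=\beta$. This proves \eqref{eq:descent}. Hence
$P_N(\{1_n\})\leq a_N(0)\leq2N\beta=\epsilon$, and we take $w=w_N$.
\end{proof}

\subsection{The test}

We need a theorem of Breuillard and Gelander \cite[Theorem 8.4]{BG}
(see also \cite{LarsenShalev}). Let $G$ be a finitely generated
linear group over any field, and $H$ a subgroup of finite index. If a
non-trivial word in two letters takes the value $1$ throughout some
$aH\times bH$, then $G$ is solvable-by-finite.

\bigskip

${\tt TestWord}(n,r,\epsilon)$

\medskip

Input: $n$, $r$, $\epsilon$; also $p$ and $k$ in characteristic $p$.

Output: a straight-line program on $r$ letters.

\medskip

\begin{enumerate}
\item In characteristic zero, $e:=(2K^2)!$ where $K=n^{c+4}$.

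\noindent In characteristic $p$, $e:=p^{n^2}\prod_{j=1}^{kn^2}(p^j-1)$.
\item $v(x,y):=[v_1,v_2,\ldots,v_2]$, left-normed with $n$ copies of
$v_2$, where $v_1=[x^e,y^e]$ and $v_2=[x^e,y^{2e}]$.
\item Draw $w$, $w'$ independently by Proposition~\ref{prop:escape},
with error bound $\epsilon/2$ and $D=2^{n+4}en$.
\item Return $u:=v(w,w')$.
\end{enumerate}

\begin{theorem}\label{thm:word}
The random word $u$ has cost polynomial in $n$, $r$ and
$\log(1/\epsilon)$, and also in $k$ and $\log p$ in characteristic
$p$. If $G$ is solvable-by-finite then $u=1_n$ always. Otherwise
$\Pr[u=1_n]\leq\epsilon$.
\end{theorem}
\begin{proof}
The cost is polynomial because $\log e$ is. We claim that
$g^e\in G_\Lambda$ for all $g\in G$. In characteristic zero, $g$ is
diagonalizable on $\Lambda\otimes\Fb$ with eigenvalues of order at
most $2K^2$. In characteristic $p$, it has finite order on $\Lambda$,
so its characteristic polynomial there has coefficients in $\kappa$.
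Its eigenvalues thus have degree at most $kn^2$ over $\PP$, while its
unipotent part has order dividing $p^{n^2}$. This proves the claim.
By Proposition~\ref{prop:criterion}, the values of $v_1$, $v_2$ on
$G$ lie in $1_n+J$, and so $v$ is a law of $G$ when $G$ is
solvable-by-finite.

In the free group $v_1$ and $v_2$ do not commute, so are free
generators of $\gp{v_1,v_2}$; hence $v\neq1$. The length of $v$ is at
most $2^{n+4}e$. On writing inverses by means of adjugates,
$v(x,y)=1_n$ becomes a system of equations of degree at most $D$.
Apply Proposition~\ref{prop:escape} to $w'$ with $w$ fixed, and the
set $\{y\mid v(w,y)=1_n\}$. Apply it again to $w$ with $w'$ fixed,
and the set $\{x\mid v(x,y)=1_n\text{ for all }y\in w'G^\circ\}$.
Outside an event of probability at most $\epsilon$, the equation
$u=1_n$ thus forces $v=1_n$ on $wG^\circ\times w'G^\circ$. This is
impossible unless $G$ is solvable-by-finite.
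\end{proof}

Over $\mathbb C$, the tuples that generate solvable-by-finite groups
form a closed set \cite{Breuillard}. A dimension argument in the
style of \cite{HS} gives it a short definition.

\begin{corollary}\label{cor:relators}
For all $n$ and $r$ there exist polynomially many words $u_i$, with
straight-line programs of polynomial length, such that the following
holds over every field $\F$ of characteristic zero:
$\gp{g_1,\ldots,g_r}\leq\GL(n,\F)$ is solvable-by-finite if and only
if $u_i(g_1,\ldots,g_r)=1_n$ for all $i$.
\end{corollary}
\begin{proof}
Finitely generated fields of characteristic zero embed in
$\mathbb C$. Call a tuple in $\GL(n,\mathbb C)^r$ bad if the group it
generates is not solvable-by-finite. Any set of outputs of
${\tt TestWord}(n,r,1/2)$ defines a closed set $Z$ of tuples, which
contains all those that are not bad. By B\'ezout's inequality, $Z$
has fewer than $2^s$ components, for some $s$ that is polynomial in
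$n$, $r$ and independent of the set of words. Pick a bad tuple in each
component that has one. With positive probability, $s$ further words
exclude all the picked tuples. This lowers the largest dimension of a
component containing a bad tuple. After $rn^2+1$ repetitions no bad
tuple remains.
\end{proof}

\section{Complexity}

Fix the prime field $\PP$. Every finitely generated extension of
$\PP$ is a simple algebraic extension of some
$\mathbb L=\PP(x_1,\ldots,x_m)$. We specify it by the coefficients of
a minimal polynomial, and its elements by their coordinates over
$\mathbb L$. \emph{Polynomial identity testing} (PIT) asks whether a
division-free arithmetic circuit over $\PP$ computes the zero
polynomial. It is solvable in randomized polynomial time \cite{IM}.

\begin{theorem}\label{thm:complexity}
Consider the problem of deciding whether $G$ is solvable-by-finite,
or nilpotent-by-finite, or abelian-by-finite, or central-by-finite.
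\begin{itemize}
\item[{\rm (i)}] If $m$ is fixed and elements of $\mathbb L$ are
quotients of densely written polynomials, then each problem is
solvable in deterministic polynomial time.
\item[{\rm (ii)}] If $m$ is part of the input and elements of
$\mathbb L$ are quotients of circuits, then each problem is
polynomial-time Turing equivalent to PIT.
\end{itemize}
\end{theorem}
\begin{proof}
By restriction of scalars we may suppose that $G\leq\GL(n,\mathbb L)$
and $k=1$.

(ii) Run the algorithms of Theorems~\ref{thm:solvable} and
\ref{thm:others}, storing each field element as a pair of gates in
one growing circuit. An arithmetic operation adds a bounded number of
gates, and a zero test is an instance of PIT.

Conversely, given a circuit for $f$, take a new variable $y$, and let
$G$ be generated by
\begin{equation}\label{eq:hard}
a=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}y&-1\\1&0\end{pmatrix}.
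\end{equation}
If $f=0$ then $G$ is cyclic, and has all four properties. Suppose
that $f\neq0$ and $G$ is solvable-by-finite. The fixed points of
$G^\circ$ on the projective line over the algebraic closure form a
non-empty $G$-invariant set. They are fixed by a non-trivial power of
$b$, so are among the roots $\lambda^{\pm1}$ of $z^2-yz+1$. Since $a$
acts by $z\mapsto z+f$, we get
$f^2=(\lambda-\lambda^{-1})^2=y^2-4$. But $f$ does not involve $y$.

(i) Let a \emph{round} consist of forming polynomially long products
of matrices already known, as in spinning, and solving linear systems
in them. As $m$ is fixed, Cramer's rule shows that a round takes
polynomial time and increases bit sizes polynomially. The algorithm
of Proposition~\ref{prop:fin0} needs only a bounded number of
successive rounds: each restart uses the original data and a monic
factor of $f$, and such factors have polynomial size. The same holds
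for everything else in Sections~\ref{sec:solv} and \ref{sec:nilp},
except the computation of $M_\infty$ and that of
Proposition~\ref{prop:finp}. We replace these as follows, writing
$d=\dim W$.

In characteristic $p$, $M_\infty=M$ by Lemma~\ref{lem:stable} (iii).
In characteristic zero, let $R$ be the enveloping algebra of $G$ on
$W=\Mat(n,\mathbb L)$, and let $I\subseteq R$ be the annihilator of
the finite part of the left module $R/\mathrm{Rad}\,R$. Then $I$
annihilates a composition factor of $W$ exactly when $G$ induces a
finite group on it. So $M_\infty$ is the nullspace of $I^d$.

It remains to find $\Fin(W)$ in characteristic $p$. Let $W'$ be
obtained from $W$ by substituting new variables $y_i$ for the $x_i$,
and work over the algebraic closure of $\PP(x,y)$. A composition
factor of $W$ with finite image is defined over $\overline{\PP}$, so
occurs in $W'$. Conversely, a common composition factor has traces in
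$\overline{\PP(x)}\cap\overline{\PP(y)}=\overline{\PP}$. It is defined
over a finite extension of $\PP(x)$, so has only finitely many
traces, and has finite image by Burnside's theorem. Now
$I=\Ann(W')$ annihilates an irreducible module exactly when it occurs
in $W'$. By Lemma~\ref{lem:stable} (iii), the nullspace of $I^d$ in
$W\otimes\PP(x,y)$ is $\Fin(W)\otimes\PP(x,y)$. Its reduced echelon
basis is a basis of $\Fin(W)$, and is found in a bounded number of
rounds from the enveloping algebra on $W\oplus W'$.
\end{proof}

For $\PP=\Q$, a deterministic polynomial-time algorithm in (ii) would
therefore imply the circuit lower bounds of \cite{KI}. Finally, we
show that $k$ has been assumed only where it cannot be omitted.

\begin{proposition}\label{prop:needk}
Consider deterministic algorithms over $\overline{\PP(y)}$ that use
steps as in Section~\ref{sec:fin} and are given only $S$. In
characteristic $p$, no such algorithm decides any of the four
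properties. In characteristic zero, none decides any of them other
than virtual solvability.
\end{proposition}
\begin{proof}
A terminating run on matrices over $\PP(y)$ involves finitely many
rational functions of $y$. So the output is unchanged when $y$ is
specialized to any but finitely many elements of $\overline{\PP}$.

In characteristic $p$, the group \eqref{eq:hard} with $f=1$ has none
of the properties, but all its specializations are finite. In
characteristic zero, specialize $y$ to roots of unity. The group
generated by $\mathrm{diag}(y,1)$ and
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is not
nilpotent-by-finite, but becomes abelian-by-finite. The group
generated by $\mathrm{diag}(y,1)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is not
central-by-finite, but becomes finite.
\end{proof}

\end{document}
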